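\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\pb}{\bar\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\Pc}{\mathcal{P}}

\begin{document}

\title{Neutrino billiards: simplicity of the ground state\\ and failure of domain monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the first positive eigenvalue of the planar Dirac operator with infinite mass boundary conditions is not monotone under inclusion of domains: there is a doubly connected domain on which it is double, and is lowered by a small inward dent. Using meromorphic functions on the Schottky double, we also prove that its multiplicity never exceeds the number of boundary components. In particular, it is simple on every smooth simply connected domain.
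\end{abstract}

\section{Introduction}

A massless Dirac particle confined to a plane domain was considered in 1987 by Berry and Mondragon \cite{BM} under the name of a neutrino billiard. The same operator is now a standard model of a graphene quantum dot. Let $\Om\subset\C$ be a bounded domain with $C^\infty$ boundary, and let $\nu$ be the outward unit normal, regarded as a complex number. The operator acts on spinors $\psi=(u,v)\in H^1(\Om,\C^2)$ by
\begin{equation}\label{D}
D\psi=(2\p v,\,-2\pb u),\qquad v=\nu u\quad\hbox{on }\p\Om ,
\end{equation}
where $\p=\frac12(\p_x-i\p_y)$ and $\pb=\frac12(\p_x+i\p_y)$. The usual form $-i\sigma\cdot\nabla$ is obtained by multiplying the second component by $i$. The boundary condition arises when the mass outside $\Om$ tends to infinity \cite{BM,SV}. The spectrum is discrete and symmetric about zero. We denote the first positive eigenvalue by $\lambda_1(\Om)$ and call its eigenspinors ground states.

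The study of $\lambda_1$ has been guided by the analogy with the Dirichlet Laplacian. Benguria, Fournais, Stockmeyer and Van Den Bosch \cite{BFSV2} bounded $\lambda_1$ from below in terms of the area, and Lotoreichik and Ourmi\`eres-Bonafos \cite{LO} gave an upper bound which is attained by the disc. Antunes, Benguria, Lotoreichik and Ourmi\`eres-Bonafos \cite{ABLO} found a variational characterization of $\lambda_1$ and studied the Faber--Krahn problem. Rectangles were treated by Briet and Krej\v ci\v r\'\i k \cite{BK}.

Two basic facts about the first Dirichlet eigenvalue are that it is simple and that it increases when the domain shrinks. The usual proofs replace a function by its modulus, or extend it by zero. Neither operation is available for (\ref{D}), since the equation is a complex system and the spinor does not vanish on the boundary. To our knowledge it has remained undecided whether $\lambda_1$ has either property.

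We prove that both fail in general: there are smooth doubly connected domains with
\begin{equation}\label{main}
\Om'\subset\Om,\qquad \lambda_1(\Om')<\lambda_1(\Om),
\end{equation}
where $\lambda_1(\Om)$ is a double eigenvalue. We also prove that simplicity does hold for all simply connected domains. Whether (\ref{main}) can occur with both domains simply connected is not decided here.

The construction rests on an effective magnetic flux. It is known that the Dirac operator on a thin ring is described by an operator with a vector potential of geometric origin \cite{LO2}. We show that corrugating one side of a long ring makes this flux large, which forces a crossing of the lowest levels, as in the Little--Parks effect.

Section 2 contains the identities and the variational formula which we need. In section 3 we construct the domains (\ref{main}). The bound on the multiplicity is proved in section 4, and section 5 lists the questions which remain.

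\section{The Dirac operator and a variational formula}

\subsection{Basic identities and conformal covariance}

The operator (\ref{D}) is self-adjoint with compact resolvent \cite{BFSV1}. The boundary condition is elliptic, so eigenspinors are smooth up to the boundary \cite{BB}. Integration by parts gives, for $(u,v)$ in the domain of $D$,
\begin{equation}\label{green}
\langle 2\p v,u\rangle=\int_{\p\Om}|u|^2ds+\langle v,-2\pb u\rangle .
\end{equation}
If $D\psi=0$, then $u$ is holomorphic, and by (\ref{green}) it vanishes on $\p\Om$. Hence $u=0$, and then $v=0$, so $D$ is invertible. The antiunitary map $(u,v)\mapsto(\bar v,\bar u)$ preserves the boundary condition and anticommutes with $D$. Therefore the spectrum is symmetric, and
\begin{equation}\label{gap}
\|D\psi\|\ge\lambda_1\|\psi\| ,
\end{equation}
with equality only if $D^2\psi=\lambda_1^2\psi$. As a differential expression, $D^2=-\Delta$.

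\begin{lemma}\label{ucp}
An eigenspinor whose first component vanishes on an open arc of $\p\Om$ is identically zero.
\end{lemma}
\begin{proof}
By the boundary condition both components vanish on the arc. The extension by zero across the arc solves the same first order system in the sense of distributions. Its components satisfy the Helmholtz equation, so they are real analytic, and hence zero.
\end{proof}

Let $z=f(w)$ be a conformal map onto $\Om$, and put $g=\sqrt{f'}$ and $\rho=|f'|$. The substitution
\begin{equation}\label{conf}
\tilde\psi=(g\cdot u\circ f,\ \bar g\cdot v\circ f)
\end{equation}
transforms $D\psi=\lambda\psi$ into $D\tilde\psi=\lambda\rho\,\tilde\psi$. It preserves the boundary condition, because $f$ multiplies the normal by $g/\bar g$.

\subsection{A quadratic form and its variation}

For $E>0$ and $u\in C^\infty(\overline\Om)$ put
\[
Q_E^\Om(u)=\int_\Om\big(4|\pb u|^2-E^2|u|^2\big)\,dx\,dy+E\int_{\p\Om}|u|^2ds .
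\]
This form was introduced in \cite{ABLO}. The next lemma is one half of the variational principle of that paper. We give a proof which applies to domains of any connectivity.

\begin{lemma}\label{form}
If $0<E\le\lambda_1(\Om)$, then $Q^\Om_E(u)\ge0$ for all $u\in C^\infty(\overline\Om)$.
\end{lemma}
\begin{proof}
By continuity we may take $E<\lambda_1$. Suppose first that $-2\pb u=E\nu u$ on $\p\Om$, and put $v=-2\pb u/E$. Then $\psi=(u,v)$ is in the domain of $D$, and $\chi=(D-E)\psi$ has zero second component. By (\ref{green}),
\begin{equation}\label{QE}
Q^\Om_E(u)=E\,\langle\chi,\psi\rangle=E\,\langle\chi,(D-E)^{-1}\chi\rangle .
\end{equation}
On the spectrum of $D$ we have $(t-E)^{-1}\ge t^{-1}$. So it suffices to show that $\langle\chi,D^{-1}\chi\rangle\ge0$. Write $D^{-1}\chi=(U,W)$. Then $\pb U=0$, and (\ref{green}) gives $\langle\chi,D^{-1}\chi\rangle=\int_{\p\Om}|U|^2ds\ge0$.

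For a general $u$, choose a smooth function $\gamma$ equal to $2\bar\nu\,\pb u+Eu$ on $\p\Om$. Let $d$ be the distance to the boundary, and let $\beta\in C_0^\infty(\R)$ be equal to $1$ near $0$. Since $2\pb d=-\nu$ on $\p\Om$, the function $u+\beta(d/\delta)\,d\,\gamma$ satisfies the condition above. It tends to $u$ in $H^1(\Om)$ as $\delta\to0$.
\end{proof}

Denote by $\p_\tau$ the derivative along the tangent $\tau=i\nu$, and by $\kappa=\p_\tau\arg\nu$ the curvature of the boundary. With an eigenspinor $(u,v)$ of eigenvalue $\lambda>0$ we associate the boundary function
\begin{equation}\label{P}
\Pc[u]=(2\lambda-\kappa)|u|^2-2\,\mathrm{Im}\,(\bar u\,\p_\tau u).
\end{equation}
It plays the role of the pressure in the bag model \cite{MIT}, and it enters the following formula of Hadamard type.

\begin{proposition}\label{had}
Let $h\ge0$ be a smooth function on $\p\Om$. For small $t\ge0$ let $\Om_t\subset\Om$ be the domain bounded by the curves $p-t\,h(p)\nu(p)$, $p\in\p\Om$. For an eigenspinor $(u,v)$ of $\Om$ with eigenvalue $\lambda>0$,
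\begin{equation}\label{var}
Q_\lambda^{\Om_t}(u)=t\lambda\int_{\p\Om}h\,\Pc[u]\,ds+O(t^2).
\end{equation}
\end{proposition}
\begin{proof}
The first equality in (\ref{QE}), with $\chi=0$, gives $Q^\Om_\lambda(u)=0$. The derivative of $Q_\lambda^{\Om_t}(u)$ at $t=0$ is
\[
-\int_{\p\Om}h\,\Big(4|\pb u|^2-\lambda^2|u|^2+\lambda\big(\p_\nu|u|^2+\kappa|u|^2\big)\Big)ds .
\]
On the boundary $-2\pb u=\lambda\nu u$, so the first two terms cancel. Since $2\pb=\nu(\p_\nu+i\p_\tau)$, the same relation gives $\p_\nu u=-\lambda u-i\p_\tau u$. Hence
\[
\p_\nu|u|^2=-2\lambda|u|^2+2\,\mathrm{Im}\,(\bar u\,\p_\tau u),
\]
and (\ref{var}) follows.
\end{proof}

\section{Failure of domain monotonicity}

This section contains the proof of our main result.

\begin{theorem}\label{T1}
There is a doubly connected domain $\Om$ with real analytic boundary which has the following properties.
\begin{enumerate}
\item The eigenvalue $\lambda_1(\Om)$ is not simple.
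\item For every open arc $I\subset\p\Om$ there is a function $h\ge0$, smooth and supported in $I$, such that the domains $\Om_t\subset\Om$ of proposition \ref{had} satisfy $\lambda_1(\Om_t)<\lambda_1(\Om)$ for all small $t>0$.
\end{enumerate}
\end{theorem}

We first reduce the eigenvalue problem on a family of rings to a periodic problem in a strip. We then compute the effect of a corrugation on the lowest band, deduce a level crossing, and apply (\ref{var}).

\subsection{A family of rings}

Let $a=\pi/4$ and $S=\{w=x+iy:|y|<a\}$. Fix a number $q>0$, to be chosen in proposition \ref{drift}. For a positive integer $N$ and $0\le\ep\le\frac12e^{-qa}$ put
\[
\eta=\frac qN,\qquad G(\zeta)=\int_0^\zeta(1+\ep s^N)^2ds,\qquad f(w)=\frac{G(e^{i\eta w})}{i\eta},\qquad \Om_{\ep,N}=f(S).
\]
For $|\zeta|\le e^{\eta a}$ we have $|\ep\zeta^N|\le\frac12$, and so $\mathrm{Re}\,G'>0$. Integration along segments shows that $G$ is injective on a neighbourhood of this closed disc. Thus $\Om_{\ep,N}$ is a doubly connected domain with analytic boundary, and $f$ maps the cylinder $S/(2\pi/\eta)\Z$ conformally onto it.

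In the notation of (\ref{conf}),
\begin{equation}\label{rho}
g=e^{i\eta w/2}(1+\ep e^{iqw}),\qquad \rho=e^{-\eta y}\,|1+\ep e^{iqw}|^2 .
\end{equation}
The factor $g$ changes sign under $x\mapsto x+2\pi/\eta$, while $\rho$ has the period $2\pi/q$. The spinors $\tilde\psi$ therefore decompose into $N$ sectors
\[
\tilde\psi=e^{i\theta_jx}\Phi,\qquad \theta_j=\eta\,(j+\tfrac12),\qquad j=0,\dots,N-1,
\]
where $\Phi$ has the period $2\pi/q$ in $x$. In the sector with quasimomentum $\theta$ the eigenvalue problem reads
\begin{equation}\label{pencil}
D(\theta)\Phi=\lambda\rho\,\Phi,\qquad D(\theta)=D+\theta\Gamma,\qquad \Gamma(u,v)=(iv,-iu),
\end{equation}
with $v=\pm iu$ at $y=\pm a$. From now on scalar products and averages $\langle\,\cdot\,\rangle$ refer to the normalized area measure on the period cell.

On the Fourier mode $e^{ilqx}$, $l\in\Z$, the operator $D(\theta)$ acts as $A+(\theta+lq)\Gamma$, where $A(u,v)=(-iv_y,-iu_y)$. The eigenvalues of $A$ are the odd integers, and they are simple. Indeed, for the eigenvalue $k$ the ratio $(u+v)/(u-v)$ is a multiple of $e^{2iky}$, and it has to equal $\pm i$ at $y=\pm a$. The involution $\Gamma$ preserves the boundary condition and anticommutes with $A$. Hence $A+p\Gamma$ has the simple eigenvalues
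\begin{equation}\label{free}
\pm\sqrt{k^2+p^2},\qquad k=1,3,5,\dots
\end{equation}
In particular, $D(\theta)$ has a compact inverse.

We now let $\theta$ and $\eta$ be arbitrary real parameters. Let $E(\theta,\ep,\eta)$ be the smallest positive eigenvalue of (\ref{pencil}). Its reciprocal is the largest eigenvalue of the compact self-adjoint operator
\[
K=\rho^{1/2}D(\theta)^{-1}\rho^{1/2}.
\]
This operator depends real analytically on $(\theta,\ep,\eta)$ in norm, as long as $|\ep|<e^{-qa}$. So $E$ is continuous. It is also $q$-periodic in $\theta$, and
\begin{equation}\label{min}
\lambda_1(\Om_{\ep,N})=\min_{0\le j<N}E(\theta_j,\ep,q/N).
\end{equation}
The multiplicity of $\lambda_1(\Om_{\ep,N})$ is at least the number of indices $j$ at which the minimum is attained.

\subsection{The lowest band of a corrugated strip}

By (\ref{free}), $E(\theta,0,0)=E_0(\theta):=\sqrt{1+\theta^2}$ for $|\theta|\le q/2$. This eigenvalue is simple for $|\theta|<q/2$. By analytic perturbation theory \cite{Kato}, $E$ and a corresponding eigenvector are real analytic near $(\theta,\ep,\eta)=(0,0,0)$.

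The next statement shows that the corrugation moves the bottom of the band away from $\theta=0$.

\begin{proposition}\label{drift}
If $q$ is large enough, then $\p_\theta E(0,\ep,0)<0$ for all sufficiently small $\ep>0$.
\end{proposition}
\begin{proof}
The spinor $e=(\cos y,\,i\sin y)$ satisfies $Ae=e$. A normalized eigenvector of $A+\theta\Gamma$ with the eigenvalue $E_0$ is
\[
\phi_\theta=\frac{e+c\,\Gamma e}{\sqrt{1+c^2}},\qquad c=\frac{\theta}{1+E_0}.
\]
Since $\Gamma e=(-\sin y,\,-i\cos y)$, we have the pointwise relations
\begin{equation}\label{dens}
|\phi_\theta|^2=1-\frac{\theta}{E_0}\sin2y,\qquad |\phi_0|=1,\qquad \big|\p_\theta\phi_\theta|_{\theta=0}\big|=\frac12 .
\end{equation}

Put $V=e^{-qy}$. For $\eta=0$ the weight (\ref{rho}) is
\[
\rho=1+\ep\rho_1+\ep^2V^2,\qquad \rho_1=V(e^{iqx}+e^{-iqx}).
\]
We substitute into (\ref{pencil}) the expansions
\[
E=E_0+\ep E_1+\ep^2F+\dots,\qquad \Phi=\phi_\theta+\ep\Phi_1+\ep^2\Phi_2+\dots
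\]
As $\rho_1$ has zero mean in $x$, the terms of first order give $E_1=0$ and, up to a multiple of $\phi_\theta$,
\[
\Phi_1=E_0\sum_\pm e^{\pm iqx}R_\pm V\phi_\theta,\qquad R_\pm(\theta)=\big(A+(\theta\pm q)\Gamma-E_0\big)^{-1}.
\]
The terms of second order give
\[
(D(\theta)-E_0)\Phi_2=E_0\rho_1\Phi_1+(E_0V^2+F)\phi_\theta .
\]
Taking the scalar product with $\phi_\theta$, we obtain
\begin{equation}\label{F}
F(\theta)=-E_0\,\big\langle V^2|\phi_\theta|^2\big\rangle-E_0^2\sum_\pm\big\langle R_\pm V\phi_\theta,\,V\phi_\theta\big\rangle .
\end{equation}

We differentiate (\ref{F}) at $\theta=0$, where $E_0=1$ and $E_0'=0$. By (\ref{dens}), the first term contributes $\langle V^2\sin2y\rangle$. By (\ref{free}),
\[
\|R_\pm(0)\|\le r:=\frac1{\sqrt{1+q^2}-1},\qquad \|R_\pm'(0)\|=\|R_\pm(0)\,\Gamma R_\pm(0)\|\le r^2 .
\]
Together with (\ref{dens}) this yields
\[
\big|F'(0)-\langle V^2\sin2y\rangle\big|\le2(r+r^2)\,\langle V^2\rangle .
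\]
As $q\to\infty$ we have $r\to0$, and the weight $V^2/\langle V^2\rangle$ concentrates at $y=-\pi/4$. Hence $F'(0)/\langle V^2\rangle\to-1$, and $F'(0)<0$ for large $q$. For such a $q$,
\[
\p_\theta E(0,\ep,0)=\ep^2F'(0)+O(\ep^3)
\]
is negative for small $\ep>0$.
\end{proof}

\subsection{The level crossing}

We fix $q$ as in proposition \ref{drift}, and then $\ep_0\in(0,\frac12e^{-qa}]$ with $\p_\theta E(0,\ep_0,0)<0$.

\begin{proposition}\label{cross}
For every sufficiently large $N$ there is an $\ep\in[0,\ep_0]$ such that $\lambda_1(\Om_{\ep,N})$ is not simple.
\end{proposition}
\begin{proof}
We claim that for large $N$ no index $j$ gives the minimum in (\ref{min}) both for $\ep=0$ and for $\ep=\ep_0$. Suppose that such indices exist for infinitely many $N$. Along a subsequence the corresponding points $\theta_j$ converge to some $\theta_*\in\R/q\Z$. The mesh $q/N$ of the grid $\{\theta_j\}$ tends to zero, and $E$ is uniformly continuous on compact sets. So $\theta_*$ is a minimum point of both $E(\cdot,0,0)$ and $E(\cdot,\ep_0,0)$. The first property gives $\theta_*=0$. The second then contradicts the choice of $\ep_0$, and the claim follows.

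Let $J_j$ be the set of those $\ep\in[0,\ep_0]$ for which $j$ gives the minimum in (\ref{min}). These $N$ sets are closed, they cover $[0,\ep_0]$, and none of them is the whole interval. Since the interval is connected, two of them have a common point.
\end{proof}

\subsection{The inward deformation}

Theorem \ref{T1} follows from proposition \ref{cross} and the following general fact.

\begin{proposition}\label{dent}
If $\lambda_1(\Om)$ is not simple, then $\Om$ has the second property in theorem \ref{T1}.
\end{proposition}
\begin{proof}
Let $(u_1,v_1)$ and $(u_2,v_2)$ be linearly independent ground states, and let $I$ be an open arc of the boundary. By lemma \ref{ucp} there is a smaller arc on which $u_1$ has no zeros. By the same lemma, $u_2/u_1$ is not constant on this arc. Therefore
\[
u_1\,\p_\tau u_2-u_2\,\p_\tau u_1\ne0
\]
at some point $p\in I$. It follows that for any $M\in\R$ there is a ground state with $u(p)=1$ and $\p_\tau u(p)=iM$. For this ground state (\ref{P}) gives
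\[
\Pc[u](p)=2\lambda_1-\kappa(p)-2M ,
\]
which is negative for large $M$.

Fix such an $M$. Choose $h\ge0$, not identically zero and supported in the part of $I$ where $\Pc[u]<0$. By (\ref{var}), $Q^{\Om_t}_{\lambda_1(\Om)}(u)<0$ for small $t>0$. Lemma \ref{form}, applied to $\Om_t$, now gives $\lambda_1(\Om_t)<\lambda_1(\Om)$.
\end{proof}

A mass term does not restore monotonicity. Let $\sigma_3=\mathrm{diag}(1,-1)$. The spectrum of $D+m\sigma_3$ is again symmetric, and we denote its smallest nonnegative eigenvalue by $\lambda_1(\Om,m)$.

\begin{corollary}
For every $m\in\R$ there are smooth doubly connected domains $\Om'\subset\Om$ with $\lambda_1(\Om',m)<\lambda_1(\Om,m)$.
\end{corollary}
\begin{proof}
We have $\lambda_1(s\Om,m)=s^{-1}\lambda_1(\Om,sm)$ and $|\lambda_1(\Om,sm)-\lambda_1(\Om)|\le s|m|$. So it suffices to dilate a pair of domains from theorem \ref{T1} by a small factor $s$.
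\end{proof}

\section{Ground states and meromorphic functions on the double}

Suppose that $\p\Om$ has $b$ components. The Schottky double $\widehat\Om$ is a compact Riemann surface of genus $b-1$, with an antiholomorphic involution $\iota$ whose fixed set is $\p\Om$. Meromorphic functions of low degree have been used to build test functions since the work of Yang and Yau \cite{YY}. Here we use them as multipliers of a ground state.

\begin{theorem}\label{T2}
The multiplicity of $\lambda_1(\Om)$ is at most $b$. If a ground state vanishes at $n_1$ points of $\p\Om$ and at $n_2$ points of $\Om$, then
\begin{equation}\label{zeros}
n_1+2n_2\le b-1 .
\end{equation}
In particular, if $\Om$ is simply connected, then $\lambda_1(\Om)$ is simple and the ground state has no zeros in $\overline\Om$.
\end{theorem}

Here a zero of a spinor is a common zero of its two components. The theorem is a consequence of the following statement.

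\begin{proposition}\label{mult}
Let $\psi=(u,v)\ne0$ be a ground state. Let $\varphi$ be a meromorphic function on $\widehat\Om$ which is real on $\p\Om$ and has only simple poles. If $\psi$ vanishes at every pole of $\varphi$ in $\overline\Om$, then $\varphi$ is constant.
\end{proposition}
\begin{proof}
Write $\lambda=\lambda_1(\Om)$ and consider the spinor
\[
\Psi=(\varphi u,\ \bar\varphi v).
\]
We first check that $\Psi$ belongs to the domain of $D$. A conformal map of $\Om$ onto a domain with analytic boundary extends to a diffeomorphism of the closures. Hence $\varphi$ is smooth on $\overline\Om$ away from its poles, and near a pole $p$ the function $1/\varphi$ is smooth and has a nonzero derivative. Since $\pb u(p)=-\lambda v(p)/2=0$, Taylor's formula gives
\[
u=c_1(z-p)+O(|z-p|^2),\qquad 1/\varphi=c_2(z-p)+O(|z-p|^2),\qquad c_2\ne0 ,
\]
and both expansions may be differentiated once. It follows that $\varphi u$ and its gradient are bounded near $p$. The same argument applies to $\bar\varphi v$, because $\p v(p)=\lambda u(p)/2=0$. Thus $\Psi\in H^1(\Om,\C^2)$. It satisfies the boundary condition, since $\varphi$ is real on $\p\Om$.

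As $\varphi$ is holomorphic away from its poles,
\[
D\Psi=(2\bar\varphi\,\p v,\ -2\varphi\,\pb u)=\lambda\,(\bar\varphi u,\ \varphi v).
\]
So $|D\Psi|=\lambda|\Psi|$ pointwise, and $\Psi$ gives equality in (\ref{gap}). Therefore $D^2\Psi=\lambda^2\Psi$. The first component of this equation reads
\[
0=(\Delta+\lambda^2)(\varphi u)=4\varphi'\,\pb u=-2\lambda\,\varphi'\,v .
\]
If $\varphi$ were not constant, we would get $v\equiv0$, and then $u=2\p v/\lambda\equiv0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{T2}]
Take $n_1$ boundary zeros and $n_2$ interior zeros of a ground state, and add their images under $\iota$. This gives an $\iota$-invariant set $Z\subset\widehat\Om$ of $n_1+2n_2$ points. Suppose that $n_1+2n_2\ge b$. The genus of $\widehat\Om$ is $b-1$, so by the Riemann--Roch theorem there is a nonconstant meromorphic function $\varphi_0$ whose poles are simple and lie in $Z$. The functions
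\[
\varphi_0+\overline{\varphi_0\circ\iota},\qquad i\,\big(\varphi_0-\overline{\varphi_0\circ\iota}\big)
\]
have at most simple poles, all in $Z$, and they are real on $\p\Om$. One of them is nonconstant, which contradicts proposition \ref{mult}. This proves (\ref{zeros}).

If the multiplicity were greater than $b$, the first component of some nonzero ground state would vanish at $b$ prescribed boundary points. By the boundary condition the second component would vanish there too, contrary to (\ref{zeros}).
\end{proof}

For the domain of theorem \ref{T1} the multiplicity is therefore exactly two, so the bound of theorem \ref{T2} is attained for $b=1$ and $b=2$. For special conformal types it can be improved.

\begin{corollary}
If $\widehat\Om$ carries a meromorphic function of degree $d\ge1$ which is real on $\p\Om$, then the multiplicity of $\lambda_1(\Om)$ is at most $d$.
\end{corollary}
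\begin{proof}
After a real M\"obius transformation all poles of the function are simple. If $n_1$ of them lie on $\p\Om$ and $n_2$ in $\Om$, then $n_1+2n_2=d$. The vanishing of a ground state at these points amounts to $d$ linear conditions, and by proposition \ref{mult} only the zero spinor satisfies them.
\end{proof}

\section{Outlook}

We have seen that the first eigenvalue of a neutrino billiard is simple on simply connected domains, and that a single hole is enough to destroy both simplicity and domain monotonicity.

The main question left open is monotonicity within the class of simply connected domains. By proposition \ref{had} and lemma \ref{form}, it would require the pressure (\ref{P}) of the ground state to be nonnegative. The mechanism of section 3 cannot make it negative there, since theorem \ref{T2} excludes a level crossing. We expect monotonicity to hold in this class, but we have no proof.

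We also do not know the largest possible multiplicity for $b\ge3$. Finally, the proof of proposition \ref{mult} uses the absence of a mass term, and it would be interesting to extend theorem \ref{T2} to $D+m\sigma_3$ with $m>0$.

\end{document}
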